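\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\res}{\mathbin{\hbox{\vrule height 7pt width .5pt depth 0pt\vrule height .5pt width 6pt depth 0pt}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\vec}{\boldsymbol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transverse cracks in linearly elastic thin films]{Transverse cracks in linearly elastic thin films: a short proof of the Babadjian--Henao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

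\keywords{Brittle fracture, dimension reduction, bounded deformation, $\Gamma$-convergence}

\begin{abstract}
Babadjian and Henao proved that the Griffith energy of a linearly elastic film with uniformly bounded displacements $\Gamma$-converges, as the thickness vanishes, to the energy of a Kirchhoff--Love plate with transverse cracks. We give a short proof of the full statement. The form of a limit displacement follows from the uniqueness of the Lebesgue decomposition, and the geometry of its crack from a comparison of the null sets of two measures. The argument uses no approximation of the displacement, no trace theorem and no pointwise study of jumps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A thin brittle film tends to break through its whole thickness, so that its cracks can be drawn as curves in a plane. In the variational theory of fracture \cite{FM}, this behavior should be a consequence of the three-dimensional energy in the limit of small thickness. For a linearly elastic film with basis $\omega\subset\R^2$, the reduced energy is
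$$
\int_\omega Q_0(e(\bar{\vec u}))\dd x'+\frac1{12}\int_\omega Q_0(e(\nabla u_3))\dd x'+\kappa\,\HH^1(J_{\bar{\vec u}}\cup J_{u_3}\cup J_{\nabla u_3}).
$$
Here $\bar{\vec u}$ is the mean in-plane displacement, $u_3$ is the deflection, $Q_0$ is the plane-stress energy density and $\kappa$ is the toughness. The first two terms are the stretching and bending energies of plate theory \cite{Ciarlet}. The third is proportional to the length of the curves across which the plate is torn or folded.

Early derivations of reduced fracture models assumed that the energy controls the full gradient \cite{BF,B}, that the displacement is scalar \cite{LBBBHM}, or that the crack path is given \cite{FPZ}. Babadjian and Henao \cite[Theorem 5.1]{BH} obtained the above energy for vector-valued displacements and arbitrary cracks, under a uniform bound on the displacement. The purpose of this paper is to give a simpler proof of their theorem, which is Theorem \ref{thm:main} below. (Numbered references to \cite{BH} and \cite{AT} are to the arXiv versions.)

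The difficulty is to describe the limit displacements. Their elastic shear strain vanishes, but their distributional shear strain does not, so the classical characterization of Kirchhoff--Love fields is not available. In \cite[Proposition 5.2]{BH} the displacement is extended and mollified, and the limit along vertical segments is computed using the continuity of traces and the differentiation of measures. The jump set is then identified through upper densities and a pointwise discussion of one-sided limits, and a further step excludes Cantor parts. Almi and Tasso \cite{AT} later removed the uniform bound by working in $GSBD$, a generalization that we do not address. Their proof rests on an approximation on cubic grids, and they point out a second route through the Korn inequality of \cite{CCS}. For related work on beams and on thin shells, see \cite{GG,H}.

Our proof has three parts.
\begin{enumerate}
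\item The vertical projection of the limit crack has zero area. This follows from the usual compactness theorem in $SBD$, applied in a film of small fixed thickness.
\item Average the shear strain across the thickness against a test function. The result is a singular measure, and integration by parts turns it into the Lebesgue decomposition of $Du_3$. Uniqueness of this decomposition gives the Kirchhoff--Love formula.
\item By that formula, the singular strain is a product measure $\sigma\otimes\LL^1$ times a density which is affine, and not identically zero, on almost every vertical segment. Hence $\sigma\otimes\LL^1$ has the same null sets as the area measure of the crack. This one fact excludes all Cantor parts and identifies the crack.
\end{enumerate}
Parts (2) and (3) replace the constructions of \cite{BH,AT} described above. Besides the decomposition of the derivative in $BV$ and $BD$, we use only the compactness theorem of \cite{BCDM}, as \cite{BH} does, and the area, coarea and product formulas for rectifiable sets.

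Several ingredients come from earlier work. The negligibility of the projected crack is used in both \cite{BH} and \cite{AT}, and the device of freezing the thickness appears in \cite[Proposition 3.1]{AT}. Averages across the thickness are standard in plate theory; they are used in $BD$ in \cite{DM} and \cite{BH}. That a nonzero affine function vanishes at most once is exploited, for the pointwise jumps, in Step 4 of the proof of \cite[Proposition 5.2]{BH}. Once the limit displacements are known, the lower and upper bounds follow the classical pattern, as in \cite{BH}.

\bigskip

Section \ref{sec:2} lists the notation and the standard results that we use. Section \ref{sec:3} introduces the energy and its rescaling. The whole proof is in Section \ref{sec:4}.

\section{Notation and preliminaries}\label{sec:2}

\noindent
The symbols $\LL^n$ and $\HH^k$ stand for the Lebesgue and Hausdorff measures. Two subsets of $\R^3$ satisfy $X\cong Y$ if they differ by an $\HH^2$-null set. Two positive Borel measures satisfy $\rho_1\approx\rho_2$ if they have the same null sets. Matrices carry the Frobenius norm, and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. In this section $U\subset\R^n$ is bounded and open.

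\subsection{Functions of bounded variation}

A function $w\in L^1(U)$ is in $BV(U)$ if its distributional gradient $Dw$ is a finite measure. In that case
$$
Dw=\nabla w\,\LL^n+D^sw,\qquad D^sw=[w]\,\nu_w\,\HH^{n-1}\res J_w+D^cw .
$$
The first identity is the Lebesgue decomposition; thus $\nabla w$ and $\partial_\alpha w$ always refer to the density of $Dw$, which is the approximate gradient. The jump set $J_w$ is a countably $\HH^{n-1}$-rectifiable Borel set with normal $\nu_w$, and the jump $[w]$ is nonzero on it. One writes $w\in SBV(U)$ when the Cantor part $D^cw$ is zero. See \cite{AFP}.

\subsection{Functions of bounded deformation}

A field $\vec u\in L^1(U;\R^n)$ is in $BD(U)$ if $E\vec u:=\frac12(D\vec u+D\vec u^T)$ is a finite measure. With the same conventions \cite{ACDM},
$$
E\vec u=e(\vec u)\,\LL^n+E^s\vec u,\qquad E^s\vec u=[\vec u]\odot\nu_{\vec u}\,\HH^{n-1}\res J_{\vec u}+E^c\vec u ,
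$$
and $\vec u\in SBD(U)$ means that $E^c\vec u=0$. We need two basic facts.
\begin{enumerate}[(a)]
\item If $\vec u\in BD(U)$ and $E^s\vec u$ is concentrated on a Borel set which is $\sigma$-finite for $\HH^{n-1}$, then $\vec u\in SBD(U)$ \cite[Proposition 4.7]{ACDM}.
\item If $\vec u\in SBD(U)$, then $|E^s\vec u|\approx\HH^{n-1}\res J_{\vec u}$, because $a\odot b\neq0$ whenever $a,b\ne0$.
\end{enumerate}
Both hold equally for $BV$, $SBV$ and $D^sw$; for (a), see \cite[Proposition 3.92]{AFP}. We also use the compactness theorem of Bellettini, Coscia and Dal Maso \cite[Theorem 1.1 and Remark 2.3]{BCDM}.

\begin{theorem}\label{thm:BCDM}
Let $(\vec u_k)\subset SBD(U)$ satisfy
$$\sup_k\big(\|\vec u_k\|_{L^\infty}+\|e(\vec u_k)\|_{L^2}+\HH^{n-1}(J_{\vec u_k})\big)<\infty.$$
Then there is $\vec u\in SBD(U)$ such that, along a subsequence, $\vec u_k\to\vec u$ in $L^2$, $e(\vec u_k)\rightharpoonup e(\vec u)$ weakly in $L^2$, and $\HH^{n-1}(J_{\vec u})\le\liminf_k\HH^{n-1}(J_{\vec u_k})$.
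\end{theorem}

The convergences are stated in \cite{BCDM} in $L^1_{\rm loc}$ and weakly in $L^1$; the uniform bounds upgrade them to $L^2$.

\subsection{Rectifiable sets}

Let $J\subset\R^3$ be a countably $\HH^2$-rectifiable Borel set with normal $\nu=(\nu',\nu_3)$. Set $T_\delta:=\operatorname{diag}(1,1,\delta)$ for $\delta>0$, and $J^t:=\{x'\in\R^2:(x',t)\in J\}$. The area and coarea formulas \cite[Theorems 2.91 and 2.93]{AFP} give
\begin{equation}\label{eq:area}
\HH^2(T_\delta J)=\int_J|(\delta\nu',\nu_3)|\dd\HH^2,\qquad \int_\R\HH^1(J^t)\dd t\le\HH^2(J).
\end{equation}
Applying the inequality to countably many pieces of $J$ of finite area, we see that $J^t$ is $\sigma$-finite for $\HH^1$ for a.e.\ $t$. Finally, if $\Gamma\subset\R^2$ is a countably $\HH^1$-rectifiable Borel set and $I$ is an interval, then \cite[Theorem 3.2.23]{Federer}
\begin{equation}\label{eq:product}
\HH^2\res(\Gamma\times I)=(\HH^1\res\Gamma)\otimes(\LL^1\res I).
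\end{equation}

\subsection{General conventions}

Greek indices range over $\{1,2\}$ and the index $i$ over $\{1,2,3\}$. Points of $\R^3$ are written $x=(x',x_3)$, and $\pi(x):=x'$. For a field $\vec u$ we set $\hat{\vec u}:=(u_1,u_2)$, and $\hat F$ is the upper left $2\times2$ block of a $3\times3$ matrix $F$. From now on
$$I:=(0,1),\qquad z:=\tfrac12-x_3,$$
and in product measures $\LL^1$ is restricted to $I$. Note that $\int_Iz\dd x_3=0$ and $\int_Iz^2\dd x_3=\frac1{12}$.

\section{Description of the problem}\label{sec:3}

\subsection{In the original configuration}

The film occupies $\Omega^\eps:=\omega\times(0,\eps)$, where $0<\eps\le1$ and $\omega\subset\R^2$ is a bounded Lipschitz domain. Its toughness is $\kappa>0$, and its Lam\'e coefficients satisfy $\mu>0$ and $3\lambda+2\mu>0$. Thus the quadratic form
$$Q(F):=\frac\lambda2(\tr F)^2+\mu|F|^2$$
is positive definite on symmetric $3\times3$ matrices. The energy of a displacement $\vec v\in SBD(\Omega^\eps)$ is
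\begin{equation}\label{eq:griffith}
\int_{\Omega^\eps}Q(e(\vec v))\dd x+\kappa\,\HH^2(J_{\vec v}).
\end{equation}

\subsection{In the rescaled configuration}

Let $\Omega:=\omega\times I$, and associate with $\vec v$ the field $\vec u(x):=T_\eps\vec v(T_\eps x)$ on $\Omega$. This change of variables is linear, so $\vec v\in SBD(\Omega^\eps)$ if and only if $\vec u\in SBD(\Omega)$, and then
\begin{equation}\label{eq:scaling}
e(\vec v)\circ T_\eps=T_\eps^{-1}e(\vec u)T_\eps^{-1}=:e^\eps(\vec u),\qquad J_{\vec v}=T_\eps J_{\vec u}.
\end{equation}
The entries of $e^\eps(\vec u)$ are $e_{\alpha\beta}(\vec u)$, $\eps^{-1}e_{\alpha3}(\vec u)$ and $\eps^{-2}e_{33}(\vec u)$. By \eqref{eq:area}, the crack area per unit thickness is
\begin{equation}\label{eq:S}
S_\eps(\vec u):=\frac1\eps\,\HH^2(T_\eps J_{\vec u})=\int_{J_{\vec u}}\Big|\Big(\nu_{\vec u}',\frac1\eps(\nu_{\vec u})_3\Big)\Big|\dd\HH^2 ,
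\end{equation}
which is a nonincreasing function of $\eps$. Fix $M>0$. Dividing \eqref{eq:griffith} by $\eps$ and imposing the bound $M$, we obtain the functional of \cite{BH}, defined on $L^2(\Omega;\R^3)$ by
$$
\E_\eps(\vec u):=\begin{cases}\displaystyle\int_\Omega Q(e^\eps(\vec u))\dd x+\kappa\,S_\eps(\vec u)&\text{if }\vec u\in SBD(\Omega),\ \|\vec u\|_{L^\infty}\le M,\\[2mm]+\infty&\text{otherwise.}\end{cases}
$$

\section{Transverse cracks in thin films}\label{sec:4}

\noindent
We first describe the limits of sequences with bounded energy, and then compute the $\Gamma$-limit.

\subsection{Compactness}

The only information that we extract about the position of the limit crack is that its projection is negligible.

\begin{proposition}\label{prop:compactness}
Let $\eps_k\to0$ and $\sup_k\E_{\eps_k}(\vec u_k)<\infty$. There is $\vec u\in SBD(\Omega)$ with $\|\vec u\|_{L^\infty}\le M$ such that, along a subsequence,
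\begin{enumerate}[i)]
\item $\vec u_k\to\vec u$ in $L^2$ and $e(\vec u_k)\rightharpoonup e(\vec u)$ weakly in $L^2$;
\item $\HH^2(J_{\vec u})\le\liminf_kS_{\eps_k}(\vec u_k)$;
\item $e_{i3}(\vec u)=0$ a.e.\ for every $i$, and $\LL^2(\pi(J_{\vec u}))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The energy bound provides a constant $C$ such that
$$
\|e(\vec u_k)\|_{L^2}\le C,\qquad\|e_{i3}(\vec u_k)\|_{L^2}\le C\eps_k,\qquad\HH^2(J_{\vec u_k})\le S_{\eps_k}(\vec u_k)\le C.
$$
Theorem \ref{thm:BCDM} therefore gives i), ii) and $e_{i3}(\vec u)=0$.

Now fix $\delta\in(0,1)$ and consider the fields $\vec v_k:=T_\delta^{-1}\vec u_k\circ T_\delta^{-1}$ on $\Omega^\delta$. They are bounded in $L^\infty$ and converge in $L^2$ to $T_\delta^{-1}\vec u\circ T_\delta^{-1}$, whose jump set is $T_\delta J_{\vec u}$. By \eqref{eq:scaling} and \eqref{eq:S}, their strains are bounded in $L^2$ and, as soon as $\eps_k\le\delta$,
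$$\HH^2(J_{\vec v_k})=\delta S_\delta(\vec u_k)\le\delta S_{\eps_k}(\vec u_k)\le C\delta .$$
Theorem \ref{thm:BCDM} in $\Omega^\delta$ yields $\HH^2(T_\delta J_{\vec u})\le C\delta$. Since $\pi$ is $1$-Lipschitz and $\pi\circ T_\delta=\pi$, the outer measure of $\pi(J_{\vec u})$ is at most $C\delta$. Let $\delta\to0$.
\end{proof}

Next we compute the strain of a field of Kirchhoff--Love form.

\begin{lemma}\label{lem:strain}
Let $\vec u=(\bar{\vec u}+z\nabla w,\,w)$ in $\Omega$, where $w\in BV(\omega)$ and $\bar{\vec u},\nabla w\in BD(\omega)$. Set
$$\sigma:=|E^s\bar{\vec u}|+|E^s\nabla w|+|D^sw|,$$
and let $A$, $B$, $c$ be the densities of $E^s\bar{\vec u}$, $E^s\nabla w$, $D^sw$ with respect to $\sigma$. Then $|A|+|B|+|c|=1$ holds $\sigma$-a.e., and
\begin{equation}\label{eq:strain}
e(\vec u)=\begin{pmatrix}e(\bar{\vec u})+z\,e(\nabla w)&0\\0&0\end{pmatrix},\qquad
E^s\vec u=\begin{pmatrix}A+zB&c/2\\c^T/2&0\end{pmatrix}\sigma\otimes\LL^1 .
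\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the definition of $\sigma$. Differentiation gives $E_{33}\vec u=0$,
$$
E_{\alpha\beta}\vec u=E_{\alpha\beta}\bar{\vec u}\otimes\LL^1+z\,(E_{\alpha\beta}\nabla w)\otimes\LL^1,\qquad
2E_{\alpha3}\vec u=(D_\alpha w-\partial_\alpha w\,\LL^2)\otimes\LL^1 .
$$
Since $\sigma\otimes\LL^1$ is singular with respect to $\LL^3$, this is \eqref{eq:strain}.
\end{proof}

We come to the main point. By the area formula, the assumption on $\pi(J_{\vec u})$ below holds whenever $(\nu_{\vec u})_3=0$ $\HH^2$-a.e.\ on $J_{\vec u}$, so the statement contains \cite[Proposition 5.2]{BH}.

\begin{proposition}\label{prop:structure}
Let $\vec u\in SBD(\Omega)\cap L^\infty(\Omega;\R^3)$ satisfy $e_{i3}(\vec u)=0$ a.e.\ for every $i$, and $\LL^2(\pi(J_{\vec u}))=0$. Set $\bar{\vec u}:=\int_I\hat{\vec u}\dd x_3$. Then:
\begin{enumerate}[i)]
\item $u_3$ does not depend on $x_3$, and $u_3\in SBV(\omega)\cap L^\infty(\omega)$;
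\item $\bar{\vec u},\nabla u_3\in SBD(\omega)\cap L^\infty(\omega;\R^2)$, and $\hat{\vec u}=\bar{\vec u}+z\nabla u_3$ a.e.\ in $\Omega$;
\item $J_{\vec u}\cong\Gamma\times I$, where $\Gamma:=J_{\bar{\vec u}}\cup J_{u_3}\cup J_{\nabla u_3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. The displacement.} For $\psi\in C_c^\infty(I)$, we define the weighted averages of a function $f\in L^1(\Omega)$ and of a finite measure $m$ on $\Omega$ by
$$
\av f\psi(x'):=\int_If(x',t)\psi(t)\dd t,\qquad \av m\psi(X):=\int_{X\times I}\psi(x_3)\dd m\quad(X\subset\omega\text{ Borel}).
$$
If $\av f{\psi'}=0$ a.e.\ for every $\psi$, then $f$ does not depend on $x_3$, by the du Bois-Reymond lemma on almost every vertical segment (countably many $\psi$ suffice). Testing $E\vec u$ against products $\varphi(x')\psi(x_3)$ gives, in the sense of distributions on $\omega$,
\begin{align}
\av{E_{33}\vec u}\psi&=-\av{u_3}{\psi'}\,\LL^2,\label{eq:33}\\
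2\av{E_{\alpha3}\vec u}\psi&=D_\alpha\av{u_3}\psi-\av{u_\alpha}{\psi'}\,\LL^2,\label{eq:a3}\\
\av{E_{\alpha\beta}\vec u}\psi&=E_{\alpha\beta}\av{\hat{\vec u}}\psi.\label{eq:ab}
\end{align}
Let $N\subset\omega$ be an $\LL^2$-null Borel set containing $\pi(J_{\vec u})$. As $\vec u\in SBD(\Omega)$ and $e_{i3}(\vec u)=0$, the measures $E_{i3}\vec u$ are concentrated on $J_{\vec u}\subset N\times I$. Hence the left-hand sides of \eqref{eq:33} and \eqref{eq:a3} are concentrated on $N$, and so are singular with respect to $\LL^2$.

It follows that both sides of \eqref{eq:33} vanish. Thus $u_3=w(x')$ for some $w\in L^\infty(\omega)$, and \eqref{eq:a3} becomes
$$
\Big(\int_I\psi\Big)\,D_\alpha w=\av{u_\alpha}{\psi'}\,\LL^2+2\av{E_{\alpha3}\vec u}\psi .
$$
Any $\psi$ with nonzero integral shows that $w\in BV(\omega)$. Equating the absolutely continuous parts, we then find for every $\psi$
$$
\av{u_\alpha}{\psi'}=\partial_\alpha w\int_I\psi=\av{z\,\partial_\alpha w}{\psi'}.
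$$
Therefore $\hat{\vec u}-z\nabla w$ does not depend on $x_3$, and equals its mean $\bar{\vec u}$:
$$\vec u=(\bar{\vec u}+z\nabla w,\,w).$$
Choose $\psi$ with integral $1$ and symmetric about $\frac12$. Then $\bar{\vec u}=\av{\hat{\vec u}}\psi$ and $\nabla w=\av{\hat{\vec u}}{\psi'}$. Both fields are thus bounded, and both belong to $BD(\omega)$ by \eqref{eq:ab}.

\medskip

{\bf Step 2. The crack.} Lemma \ref{lem:strain} now applies. For $\sigma$-a.e.\ $x'$, the density of $E^s\vec u$ in \eqref{eq:strain} is an affine function of $x_3$ which is not identically zero, so it vanishes for at most one $x_3$. By Fubini's theorem it is nonzero $(\sigma\otimes\LL^1)$-a.e. Together with fact (b), this gives
\begin{equation}\label{eq:key}
\sigma\otimes\LL^1\approx|E^s\vec u|\approx\HH^2\res J_{\vec u}.
\end{equation}

In particular $\sigma\otimes\LL^1$ is concentrated on $J_{\vec u}$. By Fubini's theorem again, $\sigma$ is concentrated on the slice $(J_{\vec u})^t$ for a.e.\ $t\in I$. Almost every slice is $\sigma$-finite for $\HH^1$, by \eqref{eq:area}. Taking one $t$ with both properties, we conclude from fact (a) that $\bar{\vec u},\nabla w\in SBD(\omega)$ and $w\in SBV(\omega)$. This proves i) and ii).

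Fact (b), applied to these three functions, now shows that $\sigma\approx\HH^1\res\Gamma$. By \eqref{eq:key} and \eqref{eq:product},
$$\HH^2\res J_{\vec u}\approx(\HH^1\res\Gamma)\otimes\LL^1=\HH^2\res(\Gamma\times I).$$
Evaluating both sides on the complements of $J_{\vec u}$ and of $\Gamma\times I$ gives iii).
\end{proof}

The limit space of \cite{BH} is the set
$$
\A_{KL}:=\{\vec u\in SBD(\Omega):\ \|\vec u\|_{L^\infty}\le M\text{ and i)--iii) of Proposition \ref{prop:structure} hold}\}.
$$

\subsection{$\Gamma$-limit in the film}

For a symmetric $2\times2$ matrix $G$, let
$$Q_0(G):=\frac{\lambda\mu}{\lambda+2\mu}(\tr G)^2+\mu|G|^2 .$$
We define $\E_0:L^2(\Omega;\R^3)\to[0,+\infty]$ by
$$
\E_0(\vec u):=\int_\omega\Big[Q_0(e(\bar{\vec u}))+\frac1{12}Q_0(e(\nabla u_3))\Big]\dd x'+\kappa\,\HH^1(J_{\bar{\vec u}}\cup J_{u_3}\cup J_{\nabla u_3})
$$
if $\vec u\in\A_{KL}$, and $\E_0(\vec u):=+\infty$ otherwise.

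\begin{theorem}[Babadjian--Henao]\label{thm:main}
As $\eps\to0$, the functionals $\E_\eps$ $\Gamma$-converge to $\E_0$ in the strong topology of $L^2(\Omega;\R^3)$.
\end{theorem}

\begin{proof}
Completing the square, we have for every symmetric $3\times3$ matrix $F$
\begin{equation}\label{eq:square}
Q(F)=Q_0(\hat F)+2\mu(F_{13}^2+F_{23}^2)+\frac{\lambda+2\mu}2\Big(F_{33}+\frac{\lambda}{\lambda+2\mu}\tr\hat F\Big)^2 .
\end{equation}
Thus $Q_0(G)=\min\{Q(F):\hat F=G\}$, and $Q_0$ is positive definite. Also, by \eqref{eq:strain}, \eqref{eq:product} and the values of $\int_Iz$ and $\int_Iz^2$,
\begin{equation}\label{eq:E0}
\E_0(\vec u)=\int_\Omega Q_0(\hat e(\vec u))\dd x+\kappa\,\HH^2(J_{\vec u})\qquad\text{for }\vec u\in\A_{KL}.
\end{equation}

\medskip

{\bf Step 1. Lower bound.} Let $\eps_k\to0$ and $\vec u_k\to\vec u$ in $L^2$. To prove that $\E_0(\vec u)\le\liminf_k\E_{\eps_k}(\vec u_k)$, we may pass to a subsequence and assume that the energies are bounded and converge, and that the conclusions of Proposition \ref{prop:compactness} hold. Then $\vec u\in\A_{KL}$ by Proposition \ref{prop:structure}. By \eqref{eq:square},
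$$\E_{\eps_k}(\vec u_k)\ge\int_\Omega Q_0(\hat e(\vec u_k))\dd x+\kappa\,S_{\eps_k}(\vec u_k).$$
As $Q_0$ is convex, i) and ii) of Proposition \ref{prop:compactness} show that the lower limit of the right-hand side is at least \eqref{eq:E0}.

\medskip

{\bf Step 2. Upper bound.} It suffices to consider $\vec u\in\A_{KL}$ with $\E_0(\vec u)<\infty$. Then
$$h:=-\frac\lambda{\lambda+2\mu}\tr\hat e(\vec u)\in L^2(\Omega).$$
Running through a sequence of smooth approximations slowly enough, we find $h_\eps\in C_c^\infty(\Omega)$ with $h_\eps\to h$ in $L^2$ and $\eps\|h_\eps\|_{C^1}\to0$. Set\footnote{The corrector in the arXiv version of \cite{BH} has the form $x_3h_\eps(x')$. We let $h_\eps$ depend on $x_3$ because, in the presence of bending, $h$ does.}
$$
\phi_\eps(x):=\int_0^{x_3}h_\eps(x',t)\dd t,\qquad
\vec u_\eps:=c_\eps\big(\vec u+(0,0,\eps^2\phi_\eps)\big),\qquad
c_\eps:=\frac M{M+\eps^2\|\phi_\eps\|_{L^\infty}} .
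$$
Then $c_\eps\to1$, $\vec u_\eps\in SBD(\Omega)$, $\|\vec u_\eps\|_{L^\infty}\le M$, and $\vec u_\eps\to\vec u$ in $L^2$. Since $e_{i3}(\vec u)=0$ by \eqref{eq:strain},
$$
e^\eps(\vec u_\eps)=c_\eps\begin{pmatrix}\hat e(\vec u)&\frac\eps2\nabla_{x'}\phi_\eps\\[1mm]\frac\eps2(\nabla_{x'}\phi_\eps)^T&h_\eps\end{pmatrix}
\longrightarrow\begin{pmatrix}\hat e(\vec u)&0\\0&h\end{pmatrix}\quad\text{in }L^2 .
$$
By \eqref{eq:square} and the choice of $h$, the elastic energy of $\vec u_\eps$ tends to $\int_\Omega Q_0(\hat e(\vec u))\dd x$. Finally $J_{\vec u_\eps}=J_{\vec u}\cong\Gamma\times I$, so \eqref{eq:S} and \eqref{eq:product} give
$$S_\eps(\vec u_\eps)=\frac1\eps\,\HH^2(\Gamma\times(0,\eps))=\HH^1(\Gamma)=\HH^2(J_{\vec u}).$$
In view of \eqref{eq:E0}, $\E_\eps(\vec u_\eps)\to\E_0(\vec u)$.
\end{proof}

\end{document}
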